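\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,geometry,float}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\tape}{\mathsf{tape}}
\newcommand{\dir}{\mathsf{dir}}

\title{A Simple Optimal Distance Labeling Scheme for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance labeling scheme gives every node of a graph a bit string, in such a way that any two of the strings determine the distance between their nodes. For trees on $n$ nodes, the best possible label length is $(1/4+o(1))\log^2 n$. The lower bound is due to Alstrup, G{\o}rtz, Halvorsen, and Porat [ICALP~'16], and the upper bound, with constant query time, to Freedman, Gawrychowski, Nicholson, and Weimann [PODC~'17].

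We give a short and self-contained proof of the upper bound, including the constant query time. It consists of one inequality and one induction: delete an edge at the root, label the two components, and merge the results. It uses no heavy path decomposition, no nearest common ancestor labeling scheme, and no succinct data structure. The lower order term also improves, from $O(\log^{1.5}n)$ to $O(\log n\log\log n)$.
\end{abstract}

\section{Introduction}

A labeling scheme spreads the description of a graph over its nodes~\cite{KNR}. An encoder sees the graph and gives each node a bit string, called its label. A decoder then receives two labels, and nothing else, and must answer a question about the two nodes. The main measures of a scheme are the length of the longest label and the running time of the decoder. Here the graph is an unweighted tree on $n$ nodes, and the question is the exact distance.

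\paragraph{Labeling schemes for distances in trees.}
Peleg~\cite{Peleg} showed that $O(\log^2 n)$ bits suffice, and Gavoille et al.~\cite{GPPR} showed that $(1/8-o(1))\log^2 n$ bits are needed. Alstrup et al.~\cite{AGHP} placed the leading constant between $1/4$ and $1/2$. Freedman et al.~\cite{FGNW} closed the gap. Their main theorem~\cite[Theorem~1.1]{FGNW} gives labels of $\frac14\log^2 n+o(\log^2 n)$ bits with constant query time, and their analysis bounds the lower order term by $O(\log^{1.5}n)$. We know of no other proof of this theorem. In Section~\ref{sec:ub} we prove it in a slightly stronger form:

\begin{theorem}\label{thm:main}
Trees on $n$ nodes admit distance labels of $\frac14\log^2 n+O(\log n\log\log n)$ bits that can be decoded in constant time.
\end{theorem}

\paragraph{Sharing bits between labels.}
Once every node stores its depth, a query amounts to finding the depth of the nearest common ancestor (NCA) of the two nodes. In the scheme of Alstrup et al.~\cite{AGHP}, one of the two labels holds the required number in full. The insight of Freedman et al.\ is that its bits may be divided between the two labels, with each side taking as many as the change in $\frac14\log^2(\text{subtree size})$ pays for. We keep this idea, and Lemma~\ref{lem:room} is a form of the calculation around their Slack Lemma.

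What we remove is the machinery that implements it. In~\cite{FGNW}, the tree is made binary and decomposed into heavy paths of a special kind. The subtrees hanging off a path are handled in three ways (thin, fat, and exceptional), and the bits that one subtree cannot afford are collected in accumulators of other subtrees. This recovers only an offset along one heavy path, so a second decomposition, into $O(\sqrt{\log n})$ fragments, is needed to turn the offset into a depth. Finally, the right bits are found with an NCA labeling scheme~\cite{AHL} and a succinct encoding of monotone sequences.

\paragraph{A single induction.}
We cut the tree at an arbitrary edge incident to the root, however unbalanced the cut may be, and recurse on both sides. Suppose that a part with $s$ nodes is cut into parts with $a\le b$ nodes. All pairs separated by this cut have the same NCA, and three observations suffice to handle them.
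\begin{enumerate}
\item Their distances are smaller than $s$, so only the last $\lceil\log s\rceil$ bits of the depth of the NCA matter. This replaces the offsets and the fragments.
\item If nodes in a part of size $x$ hold about $\frac14\log^2x$ bits each, then by concavity the two sides together always have room for these new bits. This replaces the heavy paths, the three cases, and the accumulators.
\item If we number the nodes leaving a gap of $2a^2$ between the two sides, then the leading bit of the difference of two numbers tells a node on the smaller side whether the other node is across the cut. This replaces the NCA labels and the succinct encoding by a plain array.
\end{enumerate}

The first and third observations have precedents. Positions are stored modulo a bound on the answer in the scheme for bounded distances in~\cite[Section~4.3]{FGNW}, which builds on~\cite{ABR}. Numberings with deliberate gaps are familiar from ancestry labeling (see~\cite{DKR}), and inductively built sets of polynomially many identifiers from NCA labeling~\cite{GL}. Locating an NCA through a most significant bit goes back to Harel and Tarjan~\cite{HT}. We do not rely on any result from these papers. The table below compares the upper bounds.

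\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Scheme} & \textbf{Label length}\\
\midrule
Peleg~\cite{Peleg} & $O(\log^2 n)$\\
Alstrup et al.~\cite{AGHP} & $\frac12\log^2 n+O(\log n)$\\
Freedman et al.~\cite{FGNW} & $\frac14\log^2 n+O(\log^{1.5}n)$\\
Theorem~\ref{thm:main} & $\frac14\log^2 n+O(\log n\log\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. Fix a tree $T$ on $n\ge2$ nodes, choose any node as its root, and let $\ell=\lceil\log n\rceil$. We write $\dist(u,v)$ for the distance between $u$ and $v$, and $\dep(u)$ for the distance from $u$ to the root of $T$.

\paragraph{Pieces.}
A \emph{piece} is a nonempty set of nodes that induces a connected subgraph of $T$. Its \emph{top} is its node of smallest depth, which is an ancestor of every node in the piece.

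\begin{observation}\label{ob:cut}
A piece $S$ with at least two nodes and top $r$ can be partitioned into two pieces $A$ and $B$ such that, for all $u\in A$ and $v\in B$,
\[
\dist(u,v)=\dep(u)+\dep(v)-2\,\dep(r)\qquad\text{and}\qquad \dist(u,v)<|S|.
\]
\end{observation}

\begin{proof}
Delete any edge of $S$ incident to $r$, and let $A$ and $B$ be the two components. The path from $u$ to $v$ uses the deleted edge, so it passes through their common ancestor $r$. It stays inside $S$, so it has fewer than $|S|$ edges.
\end{proof}

\paragraph{Strings and words.}
Positions in a bit string $t$ are counted from the left, starting at $0$. For an interval of positions $I=[p,q)$, possibly empty, $t[I]$ is the corresponding substring. As in~\cite{FGNW}, query time is measured on a word-RAM with words of $\Omega(\log n)$ bits. We use arithmetic, shifts, bitwise Boolean operations, and the most significant bit operation $x\mapsto\lfloor\log x\rfloor$, which takes constant time in this model~\cite{FW}.

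\section{Distance Labeling}\label{sec:ub}

We describe the decoder in Section~\ref{sec:decoder} and construct labels for it in Section~\ref{sec:merge}. Sections~\ref{sec:size} and~\ref{sec:time} count the bits and the operations.

\subsection{Keys, Tapes, and Directories}\label{sec:decoder}

Besides $\dep(u)$, the label of a node $u$ has three parts:
\begin{itemize}
\item a nonnegative integer $\key(u)$;
\item a bit string $\tape(u)$;
\item a \emph{directory} $\dir_u[0],\ldots,\dir_u[2\ell-1]$, in which each entry is a pair of intervals of total length at most $\ell$.
\end{itemize}
The keys select a directory entry, and the entry says what to read from the two tapes. Precisely, given the labels of $u$ and $v$, the decoder proceeds as follows.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item If the keys are equal, return $0$. Otherwise, name the nodes so that $\key(u)<\key(v)$.
\item Let $j=\lfloor\log(\key(v)-\key(u))\rfloor$ and $(I,J)=\dir_u[j]$.
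\item Concatenate $\tape(u)[I]$ and $\tape(v)[J]$. Let $k$ be the length of the result, and let $z$ be its value as a binary number.
\item Return $(\dep(u)+\dep(v)-2z)\bmod 2^k$.
\end{enumerate}

\subsection{Merging Two Pieces}\label{sec:merge}

In a piece of size $s$, every tape will have length exactly
\[
f(s)=\left\lfloor\tfrac14(\log s+3)^2\right\rfloor .
\]
The function $f$ is nondecreasing. When pieces of sizes $a$ and $b$ are merged into one of size $s$, their tapes therefore gain $f(s)-f(a)\ge0$ and $f(s)-f(b)\ge0$ positions, respectively. Together, these are enough to hold $\lceil\log s\rceil$ bits.

\begin{lemma}[Room Lemma]\label{lem:room}
If $a$ and $b$ are positive integers and $s=a+b$, then
\[
\bigl(f(s)-f(a)\bigr)+\bigl(f(s)-f(b)\bigr)\ \ge\ \lceil\log s\rceil .
\]
\end{lemma}

\begin{proof}
The function $g(x)=\frac14(\log x+3)^2$ is concave for $x\ge1$, because its derivative is a positive multiple of $\ln(8x)/x$, which decreases once $8x>e$. Hence $f(a)+f(b)\le g(a)+g(b)\le 2g(s/2)$. Since $f(s)>g(s)-1$, the left-hand side of the claim is an integer larger than
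\[
2g(s)-2-2g(s/2)=\tfrac12\left((\log s+3)^2-(\log s+2)^2\right)-2=\log s+\tfrac12 . \qedhere
\]
\end{proof}

The next lemma is the entire construction. Depths always refer to the whole tree $T$, so they do not change during the induction.

\begin{lemma}[Merge Lemma]\label{lem:merge}
The nodes of any piece $S$ of size $s$ can be given keys, tapes, and directories such that:
\begin{enumerate}[label=(\roman*)]
\item the keys are distinct and lie in $[0,s^2)$;
\item every tape has length $f(s)$, and every interval in a directory is contained in $[0,f(s))$;
\item the decoder returns $\dist(u,v)$ for all $u,v\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=1$, take the key $0$, a tape of $f(1)$ zeros, and a directory in which all intervals are $[0,0)$.

For $s\ge2$, take $r$, $A$, and $B$ from Observation~\ref{ob:cut}, named so that $a=|A|\le b=|B|$, and label $A$ and $B$ by induction. Let $k=\lceil\log s\rceil\le\ell$, and write $\dep(r)\bmod 2^k$ as a string of exactly $k$ bits. By Lemma~\ref{lem:room}, this string can be split into a prefix $x$ and a suffix $y$, either of which may be empty, with
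\[
|x|\le f(s)-f(a)\qquad\text{and}\qquad |y|\le f(s)-f(b).
\]
We make three changes to the labels.
\begin{description}
\item[Keys.] Add $3a^2$ to every key in $B$.
\item[Tapes.] Append $x$ to every tape in $A$ and $y$ to every tape in $B$. Then pad all tapes on the right with zeros to length $f(s)$.
\item[Directories.] For every $u\in A$ and every index $j$ with $2^j\ge a^2$, overwrite $\dir_u[j]$ with the positions of $x$ and $y$, that is, with
\[
\bigl(\,[f(a),\,f(a)+|x|),\ \ [f(b),\,f(b)+|y|)\,\bigr).
\]
\end{description}

The keys of $A$ now lie in $[0,a^2)$ and those of $B$ in $[3a^2,3a^2+b^2)$. As $a\le b$, we have $3a^2+b^2\le(a+b)^2$, which gives (i). In particular, all keys are below $n^2\le 2^{2\ell}$, so the index $j$ in (D2) is always in range. Property (ii) holds by the choice of $x$ and $y$. For (iii), step (D1) deals with $u=v$, so assume that $\key(u)<\key(v)$.

Suppose first that $u$ and $v$ are on the same side. The difference of their keys has not changed, so neither has $j$. The entry $\dir_u[j]$ was not overwritten: no directory in $B$ was touched, and if $u,v\in A$ then $2^j\le\key(v)-\key(u)<a^2$. The tapes were only extended. Thus the decoder reads the same bits as before the merge, and it is correct by induction.

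Otherwise, $u\in A$ and $v\in B$. Then $\key(v)-\key(u)>2a^2$, so $2^j>a^2$ and $\dir_u[j]$ is one of the new entries. The decoder reads $x$ from the tape of $u$ and $y$ from the tape of $v$, and so obtains $k$ and $z=\dep(r)\bmod 2^k$. By Observation~\ref{ob:cut} it returns $\dist(u,v)\bmod 2^k$, and this equals $\dist(u,v)$ because $\dist(u,v)<s\le2^k$.
\end{proof}

\subsection{The Label Length in Theorem~\ref{thm:main}}\label{sec:size}

Apply Lemma~\ref{lem:merge} to the piece consisting of all nodes of $T$. A directory entry is described by four endpoints, each at most $f(n)\le(\ell+3)^2/4$, so each endpoint fits in $w=\lfloor\log((\ell+3)^2)\rfloor=O(\log\log n)$ bits. The label of $u$ is the concatenation of:
\begin{enumerate}
\item the string $0^\ell1$, which tells the decoder the value of $\ell$;
\item $\dep(u)$ in $\ell$ bits and $\key(u)$ in $2\ell$ bits;
\item the $2\ell$ directory entries, in $4w$ bits each;
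\item $\tape(u)$, which has $f(n)$ bits.
\end{enumerate}
Its length is
\[
f(n)+8\ell w+4\ell+1=\tfrac14\log^2 n+O(\log n\log\log n).
\]

\subsection{Query Time Analysis}\label{sec:time}

A label is stored in consecutive words, so any $O(\log n)$ consecutive bits at a known position can be extracted with a constant number of shifts and masks. The decoder finds $\ell$ by locating the first $1$ of a label, which lies in the first $O(1)$ words, and then computes $w$. The depth and the key now have known positions, directory entry $j$ starts at position $4\ell+1+4wj$, and the tape starts at position $4\ell+1+8\ell w$.

Steps (D1)--(D4) read two depths, two keys, one directory entry, and two substrings of total length at most $\ell$. They apply a constant number of the operations from Section~\ref{sec:prelim} to these $O(\log n)$-bit values. A query therefore takes constant time, and Theorem~\ref{thm:main} is proved. \qed

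\end{document}
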